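\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{main}{Main theorem}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\p{\partial}
\def\T{{\cal T}}
\def\DD{{\cal D}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\capa{\mathop{\rm cap}\nolimits}
\def\diam{\mathop{\rm diam}\nolimits}

\begin{document}

\title{Dispersionless Hirota equations and the inverse problem
for an arbitrary background charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The energy of a plane domain carrying an analytic background charge is
known to solve the Hirota equations of the dispersionless 2D Toda
hierarchy. We prove this statement and its converse with no smoothness
or non-degeneracy assumption on the charge or the boundary. The free
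energy of a lower semicontinuous external field is a $C^2$ solution
exactly when its droplets are connected. A real $C^2$ solution $F$
describes conformal maps exactly when it is convex in the higher times.
It is locally a free energy, up to trivial transformations, exactly when
$\p_{t_0}F$ is convex as well, and the charge is then given by an explicit
formula. Without the last condition, every $C^3$ solution that describes
conformal maps still has a background charge, in general signed and
many-valued.
\end{abstract}

\section{Introduction}

The conformal map of a simply connected domain, regarded as a function
of the harmonic moments $t_0,t_1,t_2,\ldots$ of the domain, is governed by
the dispersionless 2D Toda hierarchy \cite{MWZ,WZ,KKMWZ,Takh}. In terms of
the operators
$$
D(z)=\sum_{k\geq 1}\frac{z^{-k}}{k}\p_{t_k},\qquad
\bar D(\bar z)=\sum_{k\geq 1}\frac{\bar z^{-k}}{k}\p_{\bar t_k},\qquad
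\DD(z)=\p_{t_0}+D(z)+\bar D(\bar z),
$$
the hierarchy consists of the Hirota equations
\beq\label{H1}
(z_1-z_2)e^{D(z_1)D(z_2)F}
=z_1e^{-\p_{t_0}D(z_1)F}-z_2e^{-\p_{t_0}D(z_2)F},
\eeq
\beq\label{H2}
z_1\bar z_2\bigl(1-e^{-D(z_1)\bar D(\bar z_2)F}\bigr)
=e^{\p_{t_0}(\p_{t_0}+D(z_1)+\bar D(\bar z_2))F}.
\eeq

Zabrodin \cite{Z} constructed a solution for every real analytic density
$\sigma=\p_z\p_{\bar z}U$ that does not vanish on the boundary of the
domain, which is assumed to be an analytic curve. The function $F$ is the
electrostatic energy of the domain charged with this density. He ended his
paper with the inverse problem: starting from a solution of the Hirota
equations, find the associated conformal mapping problem and recover $\sigma$.

Let us recall what has been done since. The construction was developed for
smooth simply and multiply connected domains \cite{MaWZ,KMZ}, and for densities
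given only in an annulus \cite{Z13}. The closest result on the inverse problem
is due to Teo \cite{Teo}. Working with power series and the Riemann--Hilbert
data of Takasaki and Takebe \cite{TT}, she showed that a solution whose two Lax
functions have non-vanishing Poisson bracket is determined by a function of two
variables, the counterpart of $U$. Finite reductions, which correspond to slit
domains, were treated separately by means of the L\"owner equation and related
to the Coulomb gas \cite{GT,TTZ}.

In this paper we characterize the solutions that come from a background
charge, by conditions on $F$ alone. Smooth densities, slits and singular
measures are covered by one statement.

We first fix the meaning of the equations. Let $\T$ be the space of sequences
$t=(t_0,t_1,\ldots)$ with $t_0$ real, $t_k$ complex, and finitely many non-zero
terms. Let $\T_N$ be the subspace where $t_k=0$ for $k>N$. A subset of $\T$ is
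open, and a function on it is of class $C^m$, if this is so in every $\T_N$.
Convexity of functions is understood locally. A {\it solution} is a real $C^2$
function on an open set that satisfies (\ref{H1}), (\ref{H2}) as identities
between formal series. Adding an affine function and shifting $t_0$ take
solutions to solutions.

An {\it external field} is a lower semicontinuous function
$U:\mathbb C\to(-\infty,+\infty]$ that is finite on a non-polar set and equals
$+\infty$ outside some disk. For $t_0>0$ its free energy is
\beq\label{FU}
F_U(t)=\max_{\mu}\Bigl\{\iint\log|z-\zeta|\,d\mu(z)d\mu(\zeta)
+\int(h_t-U)\,d\mu\Bigr\},\qquad h_t=2\Re\sum_{k\geq1}t_kz^k,
\eeq
where $\mu$ runs over positive measures of mass $t_0$. We denote the maximizer
by $\mu_t$ and its support by $S_t$. The {\it droplet} $K_t$ is $S_t$ with the
holes filled in. In the setting of \cite{Z} with $\sigma>0$, restrict $U$ to
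a small neighbourhood of the domain (a local droplet in the sense of
\cite{HM}). Then $d\mu_t=\sigma\,d^2z/\pi$ on the domain, and $F_U$ is the
function $F$ of that paper.

\begin{main}
For a real function $F$ on an open set $O\subset\T$ the following are
equivalent.
\begin{itemize}
\item[(A)] $F$ is a solution, $F$ is convex in $t_1,t_2,\ldots$ at fixed
$t_0$, and $\p_{t_0}F$ is convex in all the times.
\item[(B)] Near each point of $O$, up to an affine function and a shift of
$t_0$, $F$ is the free energy of an external field whose droplets are connected.
\end{itemize}
\end{main}

The first convexity condition says precisely that the Lax function converges
and is univalent outside the unit circle (Lemma \ref{grunsky}). Without it there
is no conformal map to speak of. The second one expresses positivity of the
charge. When it is dropped and $F$ is of class $C^3$, we still recover a signed
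charge (Theorem \ref{signed}), again with no assumption on the boundaries.

Several ingredients have predecessors. Buyarov and Rakhmanov \cite{BR} showed,
on the real line, that $\p_{t_0}\mu_t$ is the harmonic measure of the support
and that the field is an integral of Green functions. That a smooth, strictly
increasing one-parameter family of domains is a weighted Hele-Shaw flow is an
observation of Berndtsson, proved in \cite{RW}. Our formula for the field is of
the same kind; the task here is to prove that one field serves for all the
times. Derivatives of solutions of obstacle problems were studied in
\cite{Mignot} and, for regular free boundaries, in \cite{SS}. The link between
Hirota equations and Grunsky coefficients is explained in \cite{Teo03}.

Sec.\,2 is devoted to the derivatives of $F_U$. In Sec.\,3 we find when $F_U$
obeys the Hirota equations, which gives (B)$\Rightarrow$(A). The converse is
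proved in Sec.\,4. Signed charges are considered in Sec.\,5, and the estimate
needed there is placed in the appendix.

\section{Free energy of an arbitrary external field}

We use logarithmic potential theory as presented in \cite{ST}. The abbreviation
q.e.\ means ``outside a polar set'', and
$P[\mu](z)=2\int\log|z-\zeta|\,d\mu(\zeta)$. A vector $x\in\T$ is identified
with the derivative
$\p_x=x_0\p_{t_0}+\sum(x_k\p_{t_k}+\bar x_k\p_{\bar t_k})$, and we put
$e=(1,0,0,\ldots)$. Real multilinear forms on $\T$ are extended to complex
combinations of these derivatives by linearity.

We begin with the response of a conductor to a change of the times. By a
{\it hull} we mean a non-polar compact set $K$ whose complement $\Omega$ in the
Riemann sphere is connected. Choose $R$ with $K\subset\{|z|<R\}$. Let
$\omega_\zeta$ be the harmonic measure of $\Omega$ at $\zeta$, and
$\omega=\omega_\infty$. The Green functions of $\Omega$ are
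$$
g(z)=\tfrac12P[\omega](z)-\log\capa K,\qquad
G(z,\zeta)=\tfrac12P[\omega_\zeta](z)-\log|z-\zeta|+g(\zeta).
$$
They are non-negative for all $z$ and positive in $\Omega$ (the sign is opposite
to that in \cite{Z}). They vanish q.e.\ on $K$. If $K$ is connected, they vanish
and are continuous at every point of $K$. The function
$$
\Gamma(z,\zeta)=-2G(z,\zeta)-2\log|z^{-1}-\zeta^{-1}|
$$
is symmetric and harmonic in each variable for $|z|,|\zeta|>R$, including
infinity. Its expansion defines a real symmetric bilinear form $B^K$ on $\T$:
\beq\label{BK}
\Gamma(z,\zeta)=B^K(\DD(z),\DD(\zeta)).
\eeq
In particular, $B^K(e,e)=2\log\capa K$.

For $x\in\T$ consider the measure
$d\nu_x=(x_0+2\Re\sum kx_k\zeta^k)\,d\theta/2\pi$ on the circle
$\zeta=2Re^{i\theta}$. It satisfies $\int\DD(\zeta)\,d\nu_x=\p_x$. Put
\beq\label{H}
\rho^K_x=\int\omega_\zeta\,d\nu_x(\zeta),\qquad
H^K_x=h_x+P[\rho^K_x]-B^K(x,e).
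\eeq
Thus $\rho_x^K$ is a signed measure of mass $x_0$ on $\p K$, with
$\rho^K_e=\omega$ and $H^K_e=2g$. Integrating the identity
$P[\omega_\zeta](z)-\Gamma(\infty,\zeta)=2G(z,\zeta)+2\log|1-z/\zeta|$
against $\nu_x$, we get
\beq\label{Hin}
H^K_x(z)=\begin{cases}
2\int G(z,\zeta)\,d\nu_x(\zeta), & |z|\leq R,\\
h_x(z)+2x_0\log|z|-B^K(x,\DD(z)), & |z|>R.
\end{cases}
\eeq
Hence $H^K_x=0$ q.e.\ on $K$, and everywhere on $K$ if $K$ is connected.
Comparison of the expansions of (\ref{H}) and (\ref{Hin}) at infinity gives
\beq\label{Brho}
B^K(x,y)=y_0B^K(x,e)+\int h_y\,d\rho^K_x .
\eeq
By Harnack's inequality in $|\zeta|>R$, for $|\zeta|=2R$ and $|z|\leq R$ we have
$\omega_\zeta\leq3\omega$ and $G(z,\zeta)\leq3g(z)$. With the notation
$\|x\|=6\sum_{k\geq1}k(2R)^k|x_k|$ it follows that
\beq\label{speed}
|\rho^K_x-x_0\omega|\leq\|x\|\,\omega,\qquad
|H^K_x-2x_0g|\leq2\|x\|\,g\quad\mbox{in }|z|\leq R.
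\eeq
These bounds do not depend on the shape of $K$. For a family of hulls $K_t$ we
write $\Omega_t$, $g_t$, $\omega^t$, $B^t$, $\rho^t_x$, $H^t_x$.

Now let $U$ be an external field, equal to $+\infty$ outside a compact subset of
$\{|z|<R\}$. We need two classical facts. By Frostman's theorem
\cite[Theorems I.1.3, I.3.3]{ST}, the maximizer $\mu_t$ exists and is unique.
Among positive measures of mass $t_0$ with finite energy and compact support,
it is characterized by the existence of a constant $v_0(t)$ such that
\beq\label{frost}
V_t:=h_t+P[\mu_t]-v_0(t)\quad\mbox{satisfies}\quad
V_t\leq U\ \mbox{ q.e.},\qquad V_t\geq U\ \mbox{ on }S_t.
\eeq
Moreover, $V_t$ is locally bounded. The domination principle
\cite[Theorem II.3.2]{ST} concerns compactly supported positive measures
$\mu,\mu'$ of equal mass, where $\mu$ has finite energy. It says that an
inequality $P[\mu']\leq P[\mu]+c$ valid $\mu$-a.e.\ is valid everywhere.

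\begin{lemma}\label{comp}
If $t_0>0$ and $t_0+x_0>0$, then in the whole plane
\beq\label{sand}
H^{t+x}_x\leq V_{t+x}-V_t\leq H^t_x .
\eeq
If $x_0>\|x\|$, then $K_t\subset K_{t+x}$.
\end{lemma}

\begin{proof}
Let $\rho^t_x=\rho^+-\rho^-$ be the Jordan decomposition. The right inequality
has the form $P[\mu_{t+x}+\rho^-]\leq P[\mu_t+\rho^+]+c$, where the two masses
are equal. The measure $\mu_t+\rho^+$ is carried by $S_t$ and has finite energy
by (\ref{speed}). On $S_t$ we have $V_{t+x}\leq U\leq V_t$ and $H^t_x=0$ q.e.,
so the domination principle applies. The left inequality follows by exchanging
$t$ and $t+x$.

If $x_0>\|x\|$, then (\ref{speed}) and (\ref{sand}) give
$2(x_0-\|x\|)g_{t+x}\leq H^t_x=0$ q.e.\ on $K_t$. So $K_t\cap\Omega_{t+x}$ is
polar and $\mu_t(\Omega_{t+x})=0$, whence $K_t\subset K_{t+x}$.
\end{proof}

\begin{theorem}\label{deriv}
For every external field the following is true.
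\begin{itemize}
\item[(A)] $F_U$ is of class $C^1$, with $\p_{t_0}F_U=v_0$ and
$\p_{t_k}F_U=v_k:=\int z^kd\mu_t$.
\item[(B)] $F_U$ is convex in $t_1,t_2,\ldots$, and $v_0$ is convex in all
the times.
\item[(C)] The restriction of $F_U$ to $\T_N$ is twice differentiable wherever
the restriction of $v_0$ is differentiable, in particular almost everywhere.
At these points its Hessian is the restriction of $B^t$.
\end{itemize}
\end{theorem}

\begin{proof}
We work in $\T_N$. At fixed $t_0$, $F_U$ is a maximum of affine functions, so it
is convex. Letting $z\to\infty$ in (\ref{sand}), we find
\beq\label{sub}
B^t(x,e)\leq v_0(t+x)-v_0(t)\leq B^{t+x}(x,e).
\eeq
So $v_0$ has the subgradient $B^t(\cdot,e)$ at each point and is convex.
Subgradients of a finite convex function are locally bounded. Hence
$\capa K_t$ is locally bounded away from zero, and $g_t\leq\log(2R/\capa K_t)$
is bounded in $|z|\leq R$, locally uniformly in $t$. By (\ref{speed}) and
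(\ref{sand}), $V_t$ is locally Lipschitz in $t$, uniformly in this disk.
Therefore $\mu_t=\Delta V_t/4\pi$ is weakly continuous in $t$, and its energy is
locally bounded.

For a probability measure $m$, let $J(t,m)$ be the functional in (\ref{FU}) at
$\mu=t_0m$, and put $m_t=\mu_t/t_0$. Then
$$
J(t+x,m_t)-J(t,m_t)\leq F_U(t+x)-F_U(t)\leq J(t+x,m_{t+x})-J(t,m_{t+x}).
$$
The function $J(\cdot,m_t)$ is a quadratic polynomial whose second derivatives
are locally bounded in $t$. By (\ref{frost}), its first derivatives at $t$ are
$v_0(t)$, $v_k(t)$, $\bar v_k(t)$. These are continuous, and (A) follows.

Finally, $H^t_x-(V_{t+x}-V_t)$ is a non-negative harmonic function in $|z|>R$,
including infinity, with the expansion
$$
\DD(z)F_U(t+x)-\DD(z)F_U(t)-B^t(x,\DD(z)).
$$
If $v_0$ is differentiable at $t$, the value at infinity is $o(|x|)$. Each Taylor
coefficient of a non-negative harmonic function is bounded by a multiple of the
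value at the centre. So each coefficient is $o(|x|)$, which is (C).
\end{proof}

\section{Dirichlet problem and Hirota equations for the free energy}

Equations (\ref{H1}), (\ref{H2}) are algebraic relations on the Hessian at each
point. Let $B$ be any real symmetric bilinear form on $\T$, and define a number
and a formal series by
\beq\label{w}
r=e^{B(e,e)/2},\qquad w(z)=r^{-1}z\,e^{-B(e,D(z))}.
\eeq
With $w_i=w(z_i)$, the Hirota relations for $B$ read
\beq\label{Hw}
B(D(z_1),D(z_2))=\log\frac{r(w_1-w_2)}{z_1-z_2},\qquad
B(D(z_1),\bar D(\bar z_2))=-\log\Bigl(1-\frac1{w_1\bar w_2}\Bigr).
\eeq
The inverse series $z(w)=rw+\sum_{j\geq0}u_jw^{-j}$ is the Lax function. Write
$D(z(w))=\sum_{n\geq1}w^{-n}E_n$. Then $E_1,\ldots,E_n$ is a basis of the span
of $\p_{t_1},\ldots,\p_{t_n}$, and $E_1=r^{-1}\p_{t_1}$. To a vector $x\in\T$ we
assign coordinates $c_n$ and a Laurent polynomial $\ell_x$:
\beq\label{ell}
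\p_x=x_0\p_{t_0}+\sum_{n\geq1}(c_nE_n+\bar c_n\bar E_n),\qquad
\ell_x(\xi)=x_0+\sum_{n\geq1}(c_n\xi^n+\bar c_n\xi^{-n}).
\eeq

\begin{lemma}\label{grunsky}
A form $B$ obeys the Hirota relations and is non-negative on $\{x_0=0\}$ if and
only if $B=B^K$ for a connected hull $K$. In this case $z(w)$ converges in
$|w|>1$ and maps this domain conformally onto the complement of $K$. If also
$B=B^{K'}$ for a hull $K'$, then $K\subset K'$ and $K'\setminus K$ is polar.
\end{lemma}

\begin{proof}
Define the Grunsky coefficients by
\beq\label{gr}
\log\frac{z(w_1)-z(w_2)}{r(w_1-w_2)}=-\sum_{m,n\geq1}\gamma_{mn}w_1^{-m}w_2^{-n}.
\eeq
Relations (\ref{Hw}) say that $B(E_m,E_n)=\gamma_{mn}$ and
$B(E_m,\bar E_n)=\delta_{mn}/n$. For $x_0=0$ they give
\beq\label{quad}
B(x,x)=2\sum|c_n|^2/n+2\Re\sum\gamma_{mn}c_mc_n .
\eeq
So non-negativity amounts to the Grunsky inequalities
$|\sum\gamma_{mn}c_mc_n|\leq\sum|c_n|^2/n$. These hold for every function
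univalent in $|w|>1$ \cite[Ch.\,3]{Pom}. Conversely, they imply that the
$\gamma_{mn}$ are bounded. Since $u_m=r\gamma_{m1}$, both $z(w)$ and the series
(\ref{gr}) then converge, and the exponential of (\ref{gr}) shows that $z(w)$ is
univalent. For a connected hull with conformal map $w(z)$ we have
$G=\log|(w_1\bar w_2-1)/(w_1-w_2)|$. Separating holomorphic and antiholomorphic
parts, we see that (\ref{BK}) is the same as (\ref{w}), (\ref{Hw}). This proves
the first two assertions.

If $B^K=B^{K'}$, then $g=g'$ near infinity, and hence in the component $W$ of
$\Omega\cap\Omega'$ that contains infinity. At a boundary point of $W$ lying in
$\Omega'$ we would have $g=0<g'$. So $W=\Omega'$ and $K\subset K'$. At the points
of $\Omega\cap\p\Omega'$ the function $g'$ has a positive limit from $\Omega'$.
These points are irregular, so they form a polar set. A relatively closed polar
set does not disconnect $\Omega$, so this set is all of $K'\setminus K$.
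\end{proof}

For a connected hull, $H_x$ is explicit. The substitution $\p_{t_k}\mapsto z^k$
takes $D(\zeta)$ to $-\log(1-z/\zeta)$. By (\ref{gr}), it takes $E_n$ to a
polynomial which equals $w^n/n+O(1)$ at $z=z(w)$, $w\to\infty$. This gives the
singular part of $H_x$ at infinity. Since $H_x$ vanishes on the boundary,
\beq\label{Hexp}
H^K_x(z(w))=2x_0\log|w|+2\Re\sum_{n\geq1}\frac{c_n}{n}\,(w^n-\bar w^{-n}).
\eeq

\begin{theorem}\label{direct}
Let $U$ be an external field and $O\subset\{t_0>0\}$ an open set. The function
$F_U$ is a solution on $O$ if and only if $K_t$ is connected for every $t\in O$.
In that case its Hessian is $B^t$ at every point of $O$.
\end{theorem}

Note that $C^2$ regularity is a part of the conclusion.

\begin{proof}
Suppose $F_U$ is a solution. By Theorem \ref{deriv} and Lemma \ref{grunsky},
there is a connected hull $K\subset K_t$ with $K_t\setminus K$ polar. As $\mu_t$
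does not charge polar sets, $S_t\subset K$ and $K_t=K$.

Suppose now that the droplets are connected. It is enough to show that $B^t$ is
continuous in $t$ on each $O\cap\T_N$. Indeed, $v_0$ is then differentiable by
(\ref{sub}), and Theorem \ref{deriv} and Lemma \ref{grunsky} finish the proof.

Let $t^n\to t$ in $O\cap\T_N$. By weak continuity, each point of $S_t$, and so
each point of $\p K_t$, is a limit of points of $S_{t^n}$. We claim that points
$z_n\in S_{t^n}$ cannot accumulate outside $K_t$. Granting this, every connected
compact subset of $\Omega_t$ containing infinity lies in $\Omega_{t^n}$ for large
$n$. By Carath\'eodory's kernel theorem \cite[Ch.\,1]{Pom} the conformal maps
converge, and so do the forms.

Assume that $z_n\to z_*\notin K_t$ along a subsequence. Take
$0<\delta<g_t(z_*)$. The level line $\gamma=\{g_t=\delta\}$ is a Jordan curve
around $K_t$. Attach to it an arc $\gamma'$ of a line $\arg w={\rm const}$, which
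goes outwards, avoids $z_*$ and ends in $|z|>R$. Put $M=\log(16R/\diam K_t)$. By
Runge's theorem there is a real harmonic polynomial $p$ such that
$$
|p|<\delta/2\ \mbox{ on }\{g_t\leq\delta\}\cup\gamma',\qquad p(z_*)>2M+\delta .
$$
Define $x$ by $x_0=-1$, $h_x=p-p(0)$. For a connected hull $K$ inside $\gamma$,
the maximum principle gives
\beq\label{mp}
|H^K_x+2g-p|\leq\delta/2\quad\mbox{outside }K.
\eeq
Taking $K=K_t$, we see that $H^t_x<0$ near $\gamma\cup\gamma'$. For small
$\epsilon>0$, (\ref{sand}) gives $V_{t+\epsilon x}<V_t\leq U$ q.e.\ there, so
$S_{t+\epsilon x}$ avoids $\gamma\cup\gamma'$. This set is connected and reaches
$|z|>R$, so $K_{t+\epsilon x}$ avoids it too. By weak continuity, for small
$\epsilon$ this droplet has points inside $\gamma$, and its diameter is at least
$\frac12\diam K_t$. Being connected, it lies inside $\gamma$ and has capacity at
least $\frac18\diam K_t$. Thus $g_{t+\epsilon x}(z_*)\leq M$, and (\ref{mp})
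gives $H^{t+\epsilon x}_x(z_*)>0$.

Fix such an $\epsilon$. Three applications of (\ref{sand}) yield
$$
\epsilon H^{t+\epsilon x}_x(z_n)
\leq(V_{t+\epsilon x}-V_{t^n})(z_n)+(V_{t^n}-V_t)(z_n)
\leq H^{t^n}_{t+\epsilon x-t^n}(z_n)+H^t_{t^n-t}(z_n).
$$
The first term on the right is zero because $z_n\in K_{t^n}$, and the second
tends to zero. The left side has a positive limit, a contradiction.
\end{proof}

Theorems \ref{deriv} and \ref{direct} prove (B)$\Rightarrow$(A) in the main
theorem.

Let us show that the theorem applies to very irregular fields. Take
$$
U(z)=|z|^p\,a(\arg z),\qquad U(0)=0,\qquad p>0,
$$
where $a$ is {\it any} lower semicontinuous function on the circle with values
in $(0,+\infty]$, not identically $+\infty$. For instance, $a$ may be nowhere
differentiable, or finite only on a Cantor set. The uniform charge is $p=2$,
$a=1$. Fix $t^*=(t^*_0,0,0,\ldots)$ with $t^*_0>0$. At $t^*$ the problem in the
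whole plane has a compactly supported maximizer \cite[Theorem I.1.3]{ST}. Choose
$R$ such that $U\geq V_{t^*}+1$ for $|z|\geq R/4$, and redefine $U=+\infty$ for
$|z|>R/2$. By (\ref{speed}) and (\ref{sand}), $K_t\subset\{|z|<R/4\}$ for $t$
near $t^*$. The cut-off therefore does not affect small dilations, and
homogeneity of (\ref{FU}) gives
$$
\kappa K_t=K_{t(\kappa)},\qquad t_k(\kappa)=\kappa^{p-k}t_k\quad(k\geq0),
$$
for $\kappa$ close to $1$. The vector $x_k=(p-k)t_k$ satisfies $x_0>\|x\|$ for
$t$ near $t^*$. By Lemma \ref{comp}, $\kappa K_t\subset K_t$ for all $\kappa<1$
close to $1$, and by iteration for all $0<\kappa<1$. So the droplets are
star-shaped, and $F_U$ is a solution in a neighbourhood of $t^*$.

\section{Restoring the background charge from a solution}

In this section $F$ is a solution on $O$, convex in $t_1,t_2,\ldots$ By Lemma
\ref{grunsky}, its Hessian is $B^t$ for a unique family of connected hulls
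$K_t$. The coefficients $r,u_j$ are continuous in $t$, and $|u_j|\leq r$ for
$j\geq1$ by the area theorem. Hence, on each $\T_N$, the map $z_t(w)$ is jointly
continuous for $|w|>1$. By Hurwitz's theorem the set $\{(z,t):z\in\Omega_t\}$ is
open, and $w_t(z)$ is continuous on it. A limit of points of this set where
$|w_t(z)|\geq c>1$ again belongs to it. So $g_t(z)$ and, by (\ref{Hexp}),
$H^t_x(z)$ are jointly continuous for all $z\in\mathbb C$. Since
$K_t\subset\{|z-u_0|\leq2r\}$, locally all the hulls lie in one disk $|z|<R$.

For fixed $z$ consider the continuous 1-form
$$
\alpha^z_t(x)=H^t_x(z)
$$
on $O\cap\T_N$. It vanishes on the closed set $Z=\{t:z\in K_t\}$. Let $A$ be the
complement of $Z$. Our aim is to prove that $\alpha^z$ is closed. On $A$ this is
the usual zero curvature condition, and the difficulty is to pass across
$\p Z$.

\begin{lemma}\label{zero}
Let $\lambda$ be a local branch of $\log w_t(z)$ on $A$. The form
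\beq\label{beta}
\beta_x(\lambda,t)=x_0\lambda+\sum_{n\geq1}\frac1n
\bigl(c_ne^{n\lambda}-\bar c_ne^{-n\lambda}\bigr)+ib_x(t)
\eeq
is closed on $A$ for suitable real $b_x(t)$, linear in $x$. For each $x$, the
coefficients $c_n$ and $b_x$ are smooth functions of finitely many second
derivatives of $F$. In particular, $\alpha^z=2\Re\beta$ is closed on $A$.
\end{lemma}

\begin{proof}
For large $|z|$ consider
$x_0\log z+\sum x_kz^k-\frac12B^t(x,e)-B^t(x,D(z))$. This is a locally uniformly
convergent sum of exact forms. It is holomorphic in $z$, with real part
$H^t_x/2$ by (\ref{Hin}). By (\ref{Hexp}) it has the form (\ref{beta}), and
$b_x$ is found from the constant term at infinity.

Now let $z\in\Omega_{t^*}$. For $0<c<g_{t^*}(z)$ the simply connected domain
$W=\{g_{t^*}>c\}\cup\{\infty\}$ lies in $\Omega_t$ for all $t$ in a ball around
$t^*$. The integral of $\beta_x-x_0\log w_{t^*}$ around a triangle in this ball
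is a single-valued holomorphic function in $W\setminus\{\infty\}$. It vanishes
near infinity, and hence at $z$.
\end{proof}

To cross $\p Z$ we use cut-off functions. Suppose $0\leq\chi_\delta\leq1$ are
of class $W^{1,2}_{\rm loc}$, vanish near $Z$ and tend to $1$ on $A$ as
$\delta\to0$. Then $\chi_\delta\alpha^z\to\alpha^z$ and
$d(\chi_\delta\alpha^z)=d\chi_\delta\wedge\alpha^z$. So $\alpha^z$ is closed in
the sense of distributions provided that
\beq\label{cut}
d\chi_\delta\wedge\alpha^z\to0\quad\mbox{in }L^1_{\rm loc}.
\eeq
A continuous closed form has a $C^1$ primitive on every convex open set. Below,
$\chi$ is a fixed smooth function with values in $[0,1]$, equal to $0$ on
$[0,1]$ and to $1$ on $[2,\infty)$.

\begin{lemma}\label{order}
Let $K,K'$ be connected hulls such that $B^K(y,y)\leq B^{K'}(y,y)$ whenever
$y_0=0$. Then $K\subset K'$.
\end{lemma}

\begin{proof}
Otherwise there are disjoint closed disks $Y_1,Y_2$ centred on $K$ and lying
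outside $L=\{g'\leq\log q\}$ for some $q>1$. Each $K\cap Y_i$ contains a
non-degenerate continuum, so it carries a probability measure $\eta_i$ of finite
energy. Put $\eta=\eta_1-\eta_2$. By Runge's theorem there are polynomials $p_j$
tending uniformly to $1$ on $Y_1$ and to $0$ on $L\cup Y_2$. Define $y=y^j$ by
$y_0=0$, $h_y=2\Re(p_j-p_j(0))$. Then $\int h_y\,d\eta\to2$.

The coordinates (\ref{ell}) of $y$ with respect to $K'$ satisfy
$|c_n|\leq nq^{-n}\max_L|p_j|$ by Cauchy's estimate. By (\ref{quad}),
$B^{K'}(y,y)\leq4\sum|c_n|^2/n\to0$. On the other hand, $h_y+P[\rho^K_y]$ is
constant on $K$. Together with (\ref{Brho}) this gives
$$
\int h_y\,d\eta=-\int P[\rho^K_y]\,d\eta,\qquad
B^K(y,y)=-\int P[\rho^K_y]\,d\rho^K_y .
$$
The logarithmic energy is positive definite on measures of mass zero. By the
Cauchy--Schwarz inequality, $B^K(y,y)$ stays away from zero, a contradiction.
\end{proof}

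\begin{lemma}\label{causal}
Let $\p_{t_0}F$ be convex and $K_t\subset\{|z|<R\}$ on $O$. If $x_0\geq\|x\|$
and the segment $[t,t+x]$ lies in $O$, then $K_t\subset K_{t+x}$. The form
$\alpha^z$ is closed for every $z$.
\end{lemma}

\begin{proof}
At each point $t$ the map $x\mapsto\ell_x$ identifies complexified $\T$ with the
Laurent polynomials. Define a product by $\ell_{x\circ y}=\ell_x\ell_y$; its unit
is $e$. Assume first that $F$ is of class $C^3$, and put
$T(u,x,y)=\p_u\p_x\p_yF$. We claim that
\beq\label{third}
T(u,x,y)=T(u,e,x\circ y).
\eeq
(This is the algebraic content of the residue formula and the associativity
equations \cite{K,BMRWZ}.) Define a functional $\Lambda$ on Laurent polynomials
by $\Lambda(\ell_y)=T(u,e,y)$. Since $\ell_{D(z)}=\xi/(w-\xi)$, formulas
(\ref{w}) give
$$
\p_u\log r=\tfrac12\Lambda(1),\qquad
\p_u\log w(z)=-\Lambda\Bigl(\frac12+\frac{\xi}{w-\xi}\Bigr).
$$
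Put $f_i=\xi/(w_i-\xi)$ and $f_2^*=\xi^{-1}/(\bar w_2-\xi^{-1})$. Differentiating
(\ref{Hw}), we obtain
$$
T(u,D(z_1),D(z_2))=-\Lambda\Bigl(\frac{w_1f_1-w_2f_2}{w_1-w_2}\Bigr)
=\Lambda(f_1f_2),
$$
$$
T(u,D(z_1),\bar D(\bar z_2))=\Lambda\Bigl(\frac{1+f_1+f_2^*}{w_1\bar w_2-1}\Bigr)
=\Lambda(f_1f_2^*).
$$
These identities and their conjugates are (\ref{third}).

Let $x,y\in\T_N$ and $x_0\geq\|x\|$. By (\ref{speed}), $H_x\geq0$ near the hull.
By (\ref{Hexp}), its normal derivative on $|w|=1$ is $2\ell_x$. So $\ell_x\geq0$
on the unit circle. By the Fej\'er--Riesz theorem it is the squared modulus of a
polynomial of degree at most $N$. Hence $x=x'\circ x'+x''\circ x''$ with
$x',x''\in\T_N$. Using (\ref{third}) and the symmetry of $T$, we get
\beq\label{pos}
T(x,y,y)=T(e,e,x\circ y\circ y)
=T(e,x'\circ y,x'\circ y)+T(e,x''\circ y,x''\circ y)\geq0,
\eeq
since $\p_{t_0}F$ is convex.

The same computation works when $F$ is only $C^2$. Give $\p_{t_k}$ and
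$\p_{\bar t_k}$ the weight $k$. Only derivatives of total weight at most $4N$
occur in the derivation of (\ref{pos}), so we work in $\T_{4N}$. By (\ref{H1})
and (\ref{H2}), the second derivatives of such weight are smooth functions of
the gradient of $\p_{t_0}F$ in $\T_{4N}$. This gradient is continuous. By
convexity, its derivative is a non-negative matrix measure; let $m$ be the total
variation of that measure. The ordinary chain rule holds for a smooth function
of a continuous map of bounded variation \cite[Theorem 3.96]{AFP}. Thus the
third derivatives in question are measures, and their densities $T$ with respect
to $m$ satisfy (\ref{third}) and (\ref{pos}) $m$-a.e.

So $\p_xB^t(y,y)\geq0$ as a distribution. Being continuous, $B^t(y,y)$ is
non-decreasing along every segment in the direction $x$. Here $N$ and $y$ are
arbitrary, and Lemma \ref{order} gives $K_t\subset K_{t+x}$.

It follows that locally in $\T_N$ there is a constant $C$ such that
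${\rm dist}(t,Z)\leq2\delta$ implies $t+C\delta e\in Z$. Also, a line in the
direction $e$ stays in $Z$ once it enters $Z$. Hence the layer
$0<{\rm dist}(t,Z)\leq2\delta$ has locally volume $O(\delta)$. Take
$\chi_\delta=\chi({\rm dist}(t,Z)/\delta)$. On the layer
$d\chi_\delta=O(1/\delta)$, and $\alpha^z=o(1)$ by continuity. This proves
(\ref{cut}).
\end{proof}

To a piecewise linear path $t(\tau)$ from $t$ to $t'$ we assign the {\it swept
charge} $\mu_{t,t'}=\int\rho^{t(\tau)}_{\dot t(\tau)}\,d\tau$. It is a signed
measure of mass $t'_0-t_0$. By (\ref{H}) and (\ref{Brho}),
\beq\label{sw1}
\int_t^{t'}\!\alpha^z=h_{t'-t}(z)+P[\mu_{t,t'}](z)
-\p_{t_0}F(t')+\p_{t_0}F(t),
\eeq
\beq\label{sw2}
\p_{t_k}F(t')-\p_{t_k}F(t)=\int z^k\,d\mu_{t,t'},\qquad k\geq1 .
\eeq

We shall restore the field on a double cone
$$
Q=\Bigl\{t:\ |t_0-t^*_0|+\sum_{k\geq1}a_k|t_k-t^*_k|\leq\epsilon\Bigr\},
\qquad a_k\geq6k(2R)^k,
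$$
with vertices $t^\pm=t^*\pm\epsilon e$. Every open set containing $t^*$ contains
such a neighbourhood of $t^*$. Indeed, one can choose $\epsilon,a_1,a_2,\ldots$
successively so that each compact set $Q\cap\T_N$ lies in it.

\begin{theorem}\label{inverse}
Let $F$ satisfy condition (A) of the main theorem, with $K_t\subset\{|z|<R\}$ on
$O$, and let $Q\subset O$ be a double cone. Put
\beq\label{U}
U(z)=h_{t^*}(z)+2\int_{-\epsilon}^{\epsilon}g_{t^*+se}(z)\,ds
\quad\mbox{for }|z|\leq R,\qquad
\sigma=\pi\int_{-\epsilon}^{\epsilon}\omega^{t^*+se}\,ds,
\eeq
and $U=+\infty$ for $|z|>R$. Then $\p_z\p_{\bar z}U=\sigma$ as measures in
$|z|<R$, and for $t$ in the interior of $Q$ the following is true.
\begin{itemize}
\item[(A)] $F(t)-F_U(t-t^-_0e)$ is an affine function of $t$.
\item[(B)] The droplet of $U$ at $t-t^-_0e$ is $K_t$.
\item[(C)] The maximizer $\mu$ at that point satisfies
$\sigma|_{{\rm int}\,K_t}\leq\pi\mu\leq\sigma|_{K_t}$.
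\end{itemize}
\end{theorem}

\begin{proof}
The relation between $U$ and $\sigma$ follows from $\Delta g=2\pi\omega$. For
$t\in Q$, both vectors $t-t^-$ and $t^+-t$ satisfy $x_0\geq\|x\|$. Let
$\mu=\mu_{t^-,t}$ be the charge swept along the first segment. It is positive by
(\ref{speed}), and it is carried by $K_t$ by Lemma \ref{causal}. By (\ref{sw1}),
$$
V(z):=h_{t^*}(z)+\int_{t^-}^t\alpha^z=h_t(z)+P[\mu](z)-c,\qquad
c=\p_{t_0}F(t)-\p_{t_0}F(t^-).
$$
This function is continuous, so $\mu$ has finite energy. The integral term of
$U$ in (\ref{U}) is the integral of $\alpha^z$ over $[t^-,t^+]$. Since
$\alpha^z$ is closed,
$$
U(z)-V(z)=\int_t^{t^+}\!\alpha^z,\qquad|z|\leq R.
$$
The right side is non-negative by (\ref{speed}). It vanishes on $K_t$, because
the hulls increase along $[t,t^+]$. These are the conditions (\ref{frost}). So
$\mu$ is the maximizer at $t-t^-_0e$, and $v_0=c$.

By Theorem \ref{deriv} and (\ref{sw2}), $dF_U(t-t^-_0e)=dF(t)-dF(t^-)$, which is
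(A). The droplet $K'$ is contained in $K_t$. By (A) and Theorem \ref{deriv},
$B^{K'}=B^t$, and Lemma \ref{grunsky} gives $K'=K_t$. Finally, taking the
Laplacian of $U-V$, we find $\sigma/\pi-\mu=\mu_{t,t^+}$. This measure is
positive and does not charge the interior of $K_t$, which proves (C).
\end{proof}

This completes the proof of the main theorem.

When $\sigma(\p K_t)=0$, part (C) is exactly the picture of \cite{Z}: the charge
is the part of a fixed background that lies in the domain. The formula for
$\sigma$ is forced. Indeed, for any field that represents $F$ near $Q$,
inequality (\ref{sand}) gives $dV_t(z)=\alpha^z$, so the maximizers at $t^+$ and
$t^-$ differ by $\sigma/\pi$.

Observe also that (\ref{U}) involves only the hulls on the axis of $Q$. We thus
obtain uniqueness, with finite speed of propagation, for the Cauchy problem
with non-analytic data. Two solutions as in Theorem \ref{inverse} whose Lax
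functions agree on the axis differ by an affine function on $Q$.

\section{Solutions with a signed background charge}

If $\p_{t_0}F$ is concave, Theorem \ref{inverse} applies to the solution
$F(-t)$; this is the case of a negative charge. But the hulls need not be
monotone in $t_0$ at all, as the following example shows.

Take $U(z)=z^3-6z$ on the real axis. For a segment $I=[u-2r,u+2r]$, write
$z=u+r(w+w^{-1})$ and $U-h_t=W_0+\sum_{n\geq1}W_n(w^n+w^{-n})$ on $I$. The
function
$$
V_t=h_t+2t_0\log|w|+W_0+2\Re\sum W_nw^{-n}
$$
is harmonic off $I$ and equals $U$ on $I$. Determine $u,r$ from the two
equations $\sum nW_n(\pm1)^n=t_0$, which remove the square root singularities at
the ends. For $h_t=0$ they read $u^2+2r^2=2$, $6ur^2=t_0$. By the implicit
function theorem they have a smooth solution near $t=0$, with $(u,r)=(0,1)$ at
$t=0$. Then $\p_xV_t$ is bounded near $I$ and vanishes inside $I$, so
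$\p_xV_t=H^I_x$. By (\ref{Hin}) and the symmetry of $B^I$, this form is the
Hessian of a function $F$. By Lemma \ref{grunsky}, $F$ is a solution, convex in
$t_1,t_2,\ldots$ As $t_0$ grows, both ends of $I$ move to the right. By Lemma
\ref{order}, $\p_{t_0}F$ is neither convex nor concave.

For such solutions Lemma \ref{causal} is not available, and nothing is known in
advance about the boundaries or their velocities. Nevertheless the swept charge
is well defined.

\begin{theorem}\label{signed}
Let $F$ be a solution of class $C^3$ on a convex open set $O$, convex in
$t_1,t_2,\ldots$ Then the following is true.
\begin{itemize}
\item[(A)] The measure $\mu_{t,t'}$ does not depend on the path from $t$ to $t'$.
\item[(B)] Its moments are given by (\ref{sw2}). If a neighbourhood of the origin
stays in the hulls along some path from $t$ to $t'$, then also
$$
t'_k-t_k=\frac1k\int z^{-k}d\mu_{t,t'}\quad(k\geq1),\qquad
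\p_{t_0}F(t')-\p_{t_0}F(t)=2\int\log|z|\,d\mu_{t,t'} .
$$
\item[(C)] Suppose that the segments $[t,t']$ and $[t+se,t'+se]$ lie in $O$, and
that along them the boundaries of the hulls avoid an open set
$Y\subset\mathbb C$. Then
$$
\int_0^s\omega^{t+\tau e}\,d\tau=\int_0^s\omega^{t'+\tau e}\,d\tau
\quad\mbox{on }Y.
$$
\end{itemize}
\end{theorem}

\begin{proof}
In the appendix we prove that $\alpha^z$ is closed for every $z$. So the left
side of (\ref{sw1}) does not depend on the path, and taking the Laplacian gives
(A). Under the assumption of (B) this side vanishes near $z=0$, and its Taylor
expansion gives the two formulas. For (C), apply (A) to the parallelogram with
the given vertices. The two given sides sweep no charge in $Y$.
\end{proof}

Part (C) restores $\sigma$. Each passage of the boundary across $Y$ defines a
measure $\sigma=\pi\int\omega\,dt_0$ there, and this measure does not depend on
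the higher times. For smooth curves moving with non-zero outward normal velocity
$v$, it says that $|w'(z)|/2v$ is locally a function of $z$ alone. This is the
string equation of \cite{Z}. The sign of the density is that of $v$, and
different passages may give different branches of $\sigma$.

\section{Conclusion}

We have solved the inverse problem of \cite{Z} for charges of one sign, with
necessary and sufficient conditions and in the class $C^2$ in which the Hirota
equations are naturally stated. Convexity of $F$ in the higher times supplies the
conformal map, and convexity of $\p_{t_0}F$ supplies a positive background
charge. In the other direction, connectedness of the droplets is the only
requirement on the field.

For signed charges the result is less complete. Theorem \ref{signed} uses one
more derivative than the equations do, and we do not know whether this is
necessary. It also gives no variational principle, so uniqueness in the Cauchy
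problem for these solutions is not proved here.

\section*{Appendix}

Here we prove (\ref{cut}) for a $C^3$ solution that is convex in
$t_1,t_2,\ldots$ The idea is that, for fixed $z$, the zero curvature equations
form an elliptic system in the times, which degenerates on $\p Z$. The complex
Burgers equation is viewed in a similar way in the theory of limit shapes
\cite{KO,ADPZ}.

We work on a ball in $\T_N$, $N\geq1$, with closure in $O$. Put $s=t_0$,
$t_1=X+iY$, and $\lambda=g+i\theta$ on $A$. Subscripts on $\lambda$, $g$ and the
auxiliary functions below denote derivatives. The function $g=g_t(z)$ is
continuous and bounded, and $r$ is bounded away from zero. Since $F\in C^3$, the
coefficients in (\ref{beta}) are $C^1$ in $t$. We have
$\p_\lambda\beta_x=\ell_x(e^\lambda)$. Also $\ell_X=r(\xi+\xi^{-1})$ and
$\ell_Y=ir(\xi-\xi^{-1})$, so that
\beq\label{im}
\Im\ell_X(e^\lambda)=2r\sinh g\,\sin\theta,\qquad
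\Im\ell_Y(e^\lambda)=2r\sinh g\,\cos\theta .
\eeq
Write $[f,k]_x=f_sk_x-f_xk_s$. For $f,k\in W^{1,2}$, the integral of $[f,k]_x$ is
zero if $f$ has compact support. By $\eta\geq0$ we denote a smooth function with
compact support.

First we show that $\lambda\in W^{1,2}_{\rm loc}(A)$. By (\ref{im}), near a
given point of $A$ one of the directions $x=\pm\p_X,\pm\p_Y$ satisfies
$\Im\ell_x(e^\lambda)\geq2c>0$. Let $\Psi$ be a local $C^1$ primitive of $\beta$,
so that $\Psi_s=\lambda$ and $\Psi_x=\beta_x(\lambda,t)$. Let $\psi$ be a
difference quotient of $\Psi$, in any direction and with a small step. It is a
$C^1$ function and satisfies $\psi_x=a\psi_s+b$ with $\Im a\geq c$. Here
$\psi,a,b$ are bounded uniformly in the step. Therefore
$$
[\Re\psi,\Im\psi]_x=\Im(\bar\psi_s\psi_x)\geq c|\psi_s|^2-C|\psi_s|.
$$
For $\eta$ supported near the given point,
$$
\int\eta^2[\Re\psi,\Im\psi]_x=-\int\Re\psi\,[\eta^2,\Im\psi]_x
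\leq C\int\eta\,(1+|\psi_s|).
$$
Hence $\int\eta^2|\psi_s|^2$ is bounded uniformly in the step. But $\psi_s$ is
the difference quotient of $\lambda$, and the claim follows.

Now the equation $\lambda_x=\p_s\bigl(\beta_x(\lambda,t)\bigr)$ can be expanded
by the chain rule. For every $x\in\T_N$,
\beq\label{burg}
\lambda_x=\ell_x(e^\lambda)\lambda_s+q^x\quad\mbox{a.e. on }A,\qquad
q^x=O(1),\quad\Re q^x=O(g).
\eeq
Here $q^x$ is the $s$-derivative of (\ref{beta}) at fixed $\lambda$. It is purely
imaginary when $g=0$, which gives the last estimate. From now on all constants
are uniform up to $\p Z$.

Next we show that $g\lambda_s$ is square integrable up to $\p Z$. By
(\ref{burg}),
$[g,\theta]_x=\Im(\bar\lambda_s\lambda_x)
=\Im\ell_x(e^\lambda)|\lambda_s|^2+O(|\lambda_s|)$. With (\ref{im}) this gives
$$
[g,-\cos\theta]_X+[g,\sin\theta]_Y=2r\sinh g\,|\lambda_s|^2+O(|\lambda_s|).
$$
Let $\eta$ be supported anywhere in the ball, and put $f=\max(g-\delta,0)$.
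Multiply the last identity by $\eta^2f$, which has compact support in $A$, and
integrate. For $k=-\cos\theta$ or $k=\sin\theta$,
$$
\int\eta^2f\,[g,k]_x=-\frac12\int f^2\,[\eta^2,k]_x
\leq C\int\eta f\,(1+|\lambda_s|).
$$
Since $\sinh g\geq f$, the finite quantity $I=\int\eta^2f^2|\lambda_s|^2$
satisfies
$$
I\leq C\int\eta f\,(1+|\lambda_s|)\leq C'(1+\sqrt I),
$$
with $C'$ independent of $\delta$. Letting $\delta\to0$, we obtain
\beq\label{cacc}
\int_A\eta^2g^2|\lambda_s|^2<\infty .
\eeq

Finally, (\ref{burg}) and (\ref{Hexp}) give
$$
g_x=\ell_x(e^{i\theta})\,g_s+O\bigl(g(1+|\lambda_s|)\bigr),\qquad
\alpha^z(x)=2g\,\ell_x(e^{i\theta})+O(g^2).
$$
The leading terms cancel in $g_x\alpha^z(y)-g_y\alpha^z(x)$, so
$dg\wedge\alpha^z=O(g^2(1+|\lambda_s|))$. Take $\chi_\delta=\chi(g/\delta)$.
Then $d\chi_\delta\wedge\alpha^z$ vanishes outside $\{\delta<g<2\delta\}$ and is
bounded by $Cg(1+|\lambda_s|)$. By (\ref{cacc}) and dominated convergence,
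(\ref{cut}) holds.

\end{document}
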